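\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\Uad}{\mathcal{U}_{ad}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle_2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf A short proof of existence and of the maximum principle in the
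bilinear control of stochastic nonlinear Schr\"odinger equations}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small{\bf Abstract.} Barbu, R\"ockner and Zhang proved that the bilinear
tracking problem for a mass-subcritical Schr\"odinger equation with linear
multiplicative noise has a relaxed optimal control, which satisfies a stochastic
maximum principle. We give a short proof of their theorem. The state is a weakly
continuous function of the control, so the cost has a minimum on a compact convex
set of laws. An extreme minimizer has the martingale representation property, and
the dual backward equation is then solved by one conditional expectation. The only
dispersive input is a single homogeneous Strichartz estimate.}
\end{quote}

\section{Introduction}

This paper is about the control system
\begin{equation}\label{eq:X}
\begin{aligned}
i\,dX&=\big(\Delta X+\lambda|X|^{\alpha-1}X-i\mu X+V_0X+u(t)\cdot V X\big)\,dt
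      +iX\,dW,\\
X(0)&=x,
\end{aligned}
\end{equation}
posed on $(0,T)\times\R^d$, $0<T<\infty$. In it, $\lambda=\pm1$ and $\alpha>1$,
the potentials $V_0$ and $V=(V_1,\dots,V_m)$ have real components in
$W^{1,\infty}(\R^d)$, and the control $u$ takes values in $\R^m$. The noise and
its It\^o correction are
\[
W(t)=\sum_{k=1}^N\mu_ke_k\beta_k(t),\qquad
\mu=\frac12\sum_{k=1}^N|\mu_k|^2e_k^2 .
\]
The $\mu_k$ are purely imaginary, the $e_k$ are real, and
$\beta=(\beta_1,\dots,\beta_N)$ is a standard Wiener process on
$(\Omega,\F,\PP)$, whose augmented natural filtration is $(\F_t)$. One thinks of
$X$ as a wave function with a fluctuating phase and of $u$ as the intensity of an
applied field. The aim is to bring $X$ near given targets at a small cost in $u$.

For deterministic problems of this kind see \cite{IK,HMMS}. The stochastic problem
was solved by Barbu, R\"ockner and Zhang \cite{BRZ}, whose main theorem gives an
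optimal control on a new probability space, together with a formula for it in terms
of a backward stochastic equation. They look for minimizing controls which are
tight in the \emph{strong} topology of $L^1(0,T)$. These are produced by Ekeland's
principle and Rockafellar's subdifferential calculus. Their tightness is deduced
from $H^1$ bounds and time regularity for the backward equation, which is itself
solved by truncation and duality. Zhang \cite{Z} extended the theorem to $L^2$
data, to all dimensions and to the defocusing critical exponent. He follows the
same plan and obtains the time regularity from spaces of type $U^2$ and $V^2$.

We show that strong compactness is not needed. Our proof has three steps.
\begin{enumerate}
\item After the rescaling $X=e^Wy$ of \cite{BRZ14,BRZ}, the state $y$ depends
continuously on $u$ for the \emph{weak} topology, in which the controls form a
compact set.
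\item The cost is therefore an affine lower semicontinuous function on a compact
convex set of laws of $(\beta,u)$. We take a minimizer which is an extreme point.
A finite backward induction identifies its cost with the original infimum.
\item Extremality implies the martingale representation property. Hence the
solution of the backward equation is the conditional expectation of the solution
of a deterministic linear equation, and the maximum principle follows from a
Taylor expansion.
\end{enumerate}
No approximate optimality conditions, energy estimates, truncated backward
equations or time regularity estimates occur.

Each step has classical sources. The $L^2$ theory of the state equation is that of
Tsutsumi \cite{T}. Weak continuity for bilinear systems goes back to Ball, Marsden
and Slemrod \cite{BMS}; Chambrion and Thomann \cite{CT} combined that idea with
Strichartz estimates to obtain obstructions to controllability. Minimizing over
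laws is the method of El Karoui, Nguyen and Jeanblanc-Picqu\'e \cite{ENJ}, and the
equality of the weak and strong values is known in great generality \cite{ET,BL}.
The link between extremality and representation is due to Jacod and Yor \cite{JY}.
Writing an adjoint state as a conditional expectation is an old device of
stochastic control, see \cite{B}. Our contribution is to combine these ideas so
that the hard estimates of \cite{BRZ,Z} become unnecessary. We prove each of them
in the form needed. Apart from textbook functional analysis and stochastic
calculus, we quote only the estimate \eqref{eq:Str}.

\section{Formulation of the problem and the main result}

We work under the following hypothesis.
\begin{enumerate}
\item[(H)] $1\le d\le3$, $1<\alpha<1+\frac4d$, and $e_1,\dots,e_N$ are constants.
\end{enumerate}
Hypothesis (H2) of \cite{BRZ} is (H) together with $\alpha\ge2$. (Statement
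numbers in \cite{BRZ} refer to the arXiv version.) For an interval
$J\subset[0,T]$ put
\[
S(J)=C(J;L^2)\cap L^q(J;L^{2\alpha}),\qquad q=\frac{4\alpha}{d(\alpha-1)},
\qquad S=S([0,T]).
\]
By (H), $q>\max\{2,\alpha\}$. Also $H^1\subset L^{2\alpha}$, so that
$C([0,T];H^1)\subset S$.

Fix a nonempty compact convex set $U\subset\R^m$, and let
\[
K=\{u\in L^2(0,T;\R^m):\ u(t)\in U\text{ a.e.}\}.
\]
We always give $K$ the weak topology. It is then compact, and metrized by
$\sup_t|\int_0^t(u-v)\,ds|$. The set $\Uad$ of admissible controls consists of the
adapted processes with paths in $K$; we use predictable representatives.

\begin{definition}
A solution of \eqref{eq:X} is an adapted process with paths in $S$ which satisfies
\eqref{eq:X} as an It\^o equation in $H^{-2}$.
\end{definition}

Write $F(z)=\lambda|z|^{\alpha-1}z$. The rescaled equation is the deterministic
equation
\begin{equation}\label{eq:y}
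y'=-i\Delta y-iF(y)-i(V_0+u\cdot V)y,\qquad y(0)=x .
\end{equation}

\begin{proposition}\label{p:wp}
Assume {\rm(H)} and let $x\in L^2$. For each $u\in K$, equation \eqref{eq:y} has a
unique solution $y^u\in S$, and $\sup_{u\in K}\|y^u\|_S<\infty$. For each
$u\in\Uad$, the process $X^u=e^Wy^u$ is the unique solution of \eqref{eq:X}. If
$x\in H^1$, its paths lie in $C([0,T];H^1)$.
\end{proposition}

The routine proof is in the Appendix. In particular, for $x\in H^1$, $X^u$ is the
strong $H^1$-solution of \cite{BRZ}.

Let $\gamma_1,\gamma_2\ge0$, and let the targets satisfy
\begin{equation}\label{eq:targets}
\XX_T\in L^2(\Omega,\F_T;L^2),\qquad \XX_1\in L^2_{ad},
\end{equation}
where $L^2_{ad}$ is the space of adapted processes in
$L^2(\Omega\times(0,T);L^2)$. The problem is
\begin{enumerate}
\item[(P)] {\it Minimize over $u\in\Uad$ the functional}
\[
\Phi(u)=\E\Big(|X^u(T)-\XX_T|_2^2+\gamma_1\int_0^T|X^u-\XX_1|_2^2\,dt
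        +\gamma_2\int_0^T|u|^2\,dt\Big).
\]
\end{enumerate}
We denote its infimum by $I$.

Since $(\F_t)$ is the Brownian filtration, $\XX_T$ is a Borel functional of the
path of $\beta$, and $\XX_1$ is a nonanticipative one. By a \emph{basis} we mean a
filtered probability space $(\Omega^*,\F^*,(\F^*_t),\PP^*)$ satisfying the usual
conditions, with an $N$-dimensional $(\F_t^*)$-Wiener process $\beta^*$.
Evaluating the two functionals at $\beta^*$ gives targets $\XX_T^*,\XX_1^*$ such
that $(\XX_T^*,\XX_1^*,\beta^*)$ has the law of $(\XX_T,\XX_1,\beta)$. The set
$\Uad^*$ and the functional $\Phi^*$ are defined on this basis as above, and
Proposition \ref{p:wp} holds there too.

\begin{definition}[{\cite[Definition 2.4]{BRZ}}]
A relaxed solution of (P) consists of a basis, a control $u^*\in\Uad^*$ and the
corresponding state $X^*$, such that $\Phi^*(u^*)\le I$.
\end{definition}

With $h_1(z)=\frac{\alpha+1}2|z|^{\alpha-1}$ and
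$h_2(z)=\frac{\alpha-1}2|z|^{\alpha-3}z^2$, $h_2(0)=0$, the dual backward equation
is
\begin{equation}\label{eq:Y}
\begin{aligned}
dY={}&\Big(-i\Delta Y-i\lambda h_1(X^u)Y+i\lambda h_2(X^u)\ol Y+\mu Y
        -i(V_0+u\cdot V)Y\\
     &\quad+\gamma_1(X^u-\XX_1)-\sum_{k}\ol{\mu_k}e_kZ_k\Big)dt
        +\sum_kZ_k\,d\beta_k,\\
Y(T)={}&\XX_T-X^u(T).
\end{aligned}
\end{equation}
A solution is a pair $(Y,Z)$ with $Y,Z_1,\dots,Z_N\in L^2_{ad}$ such that, almost
surely, $Y\in C([0,T];L^2)$, $|X^u|^{\alpha-1}Y\in L^1(0,T;L^2)$, and \eqref{eq:Y}
holds in $H^{-2}$. By \eqref{eq:Hol} below, any pair with the bounds of
\cite[Proposition 4.4]{BRZ} belongs to this class.

\begin{theorem}\label{t:main}
Assume {\rm(H)} and \eqref{eq:targets}, and let $x\in L^2$. Then {\rm(P)} has a
relaxed solution with
\begin{equation}\label{eq:value}
\Phi^*(u^*)=\inf\{\Phi(u):\ u\in\Uad\}.
\end{equation}
On its basis, equation \eqref{eq:Y} with the starred data has a unique solution
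$(Y^*,Z^*)$. If $\gamma_2>0$, then $\PP^*$-a.s.
\begin{equation}\label{eq:mp}
u^*(t)=P_U\Big(\frac1{\gamma_2}\im\int_{\R^d}V(\xi)X^*(t,\xi)\ol{Y^*}(t,\xi)\,d\xi\Big)
\quad\text{for all }t\in[0,T],
\end{equation}
where $P_U$ is the nearest point projection onto $U$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{BRZ}, Theorem 2.6 there, which assumes in
addition that $\alpha\ge2$, that $x\in H^1$, and that the targets are
$H^1$-valued with moments of order $2+\nu$. We do not treat the companion Theorems
2.5 and 2.7 of \cite{BRZ}, whose hypotheses are different, nor the higher
dimensional and critical cases of \cite{Z}.
\end{remark}

\begin{remark}
The filtration of a relaxed solution may be larger than that of $\beta^*$. On such
filtrations a backward equation generally needs an extra martingale term,
orthogonal to $\beta^*$ (see, e.g., \cite{BR}). Equation \eqref{eq:Y} has no such
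term, and this is why we select an extreme minimizer.
\end{remark}

Section \ref{s:det} proves the weak continuity of $u\mapsto y^u$. The relaxed
solution is constructed in Section \ref{s:ex}. In Section \ref{s:der} we solve
\eqref{eq:Y} and differentiate $\Phi$, and Section \ref{s:proof} concludes.

\paragraph{Notations.} We write $L^r=L^r(\R^d;\mathbb C)$, with norm $|\cdot|_r$,
and $\ip zw=\int z\ol w\,d\xi$, $(z,w)=\re\ip zw$. The norm of $L^1(J;L^2)$ is
$\|\cdot\|_{1,J}$, and $\|\cdot\|_1=\|\cdot\|_{1,[0,T]}$. Constants $C$ are
deterministic and independent of the controls.

\section{The rescaled equation}\label{s:det}

Since $\frac2q=\frac d2-\frac d{2\alpha}$ and $q>2$, the Strichartz estimate
\cite[Theorem 2.3.3]{C} gives
\begin{equation}\label{eq:Str}
\|e^{-it\Delta}\phi\|_{L^q(\R;L^{2\alpha})}\le C|\phi|_2,\qquad\phi\in L^2 .
\end{equation}
For $f\in L^1(J;L^2)$, the equation $z'=-i\Delta z+f$ is understood in Duhamel's
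form: $e^{it\Delta}z$ is a primitive in $L^2$ of $e^{it\Delta}f$. By
\eqref{eq:Str} and Minkowski's inequality,
\begin{equation}\label{eq:Duh}
\|z\|_{S(J)}\le C_0\big(|z(s)|_2+\|f\|_{1,J}\big),\qquad s\in J .
\end{equation}
As $e^{it\Delta}$ is unitary, the product rule in $L^2$ shows that
\begin{equation}\label{eq:prod}
\frac d{dt}(z_1,z_2)=(f_1,z_2)+(z_1,f_2)
\qquad\text{if } z_j'=-i\Delta z_j+f_j .
\end{equation}
The exponent $2\alpha$ is chosen to put every forcing term in $L^1(0,T;L^2)$.
Indeed, with $\theta=1-\alpha/q>0$, H\"older's inequality gives
\begin{equation}\label{eq:Hol}
\big\||y|^{\alpha-1}z\big\|_{1,J}\le\int_J|y|_{2\alpha}^{\alpha-1}|z|_{2\alpha}\,dt
\le|J|^\theta\|y\|_{S(J)}^{\alpha-1}\|z\|_{S(J)} .
\end{equation}

\begin{lemma}\label{l:lin}
Let $A(t,\xi)$ be a measurable family of real-linear maps of $\mathbb C$ with
$|A|\le R(1+|\varrho|^{\alpha-1})$, where $\|\varrho\|_S\le R$. For $s\in[0,T]$,
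$\phi\in L^2$ and $f\in L^1(0,T;L^2)$, the problem
\[
z'=-i\Delta z+Az+f,\qquad z(s)=\phi,
\]
has a unique solution in $S$, and $\|z\|_S\le C_R(|\phi|_2+\|f\|_1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Hol}, $C_0\|Az\|_{1,J}\le\frac12\|z\|_{S(J)}$ whenever
$|J|\le\delta$, for some $\delta=\delta(R)>0$. By \eqref{eq:Duh}, on such an
interval the Duhamel map is a contraction of $S(J)$, and its fixed point satisfies
\eqref{eq:Duh} with $2C_0$ in place of $C_0$. Starting from $s$, cover $[0,T]$ by
at most $T/\delta+2$ such intervals.
\end{proof}

The solution is a limit of Picard iterates on a partition depending only on $R$
and $s$. So it is measurable in any parameter on which the data depend measurably,
and for $t\ge s$ the value $z(t)$ depends only on the data up to time $t$.

The real derivative of $F$ is $F'(y)z=\lambda(h_1(y)z+h_2(y)\ol z)$, and
$|F'(y)|\le\alpha|y|^{\alpha-1}$. For $u,v\in K$, the difference $z=y^v-y^u$
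satisfies
\begin{equation}\label{eq:diff}
z'=-i\Delta z+A_{u,v}z-i(v-u)\cdot Vy^u,\qquad z(0)=0,
\end{equation}
where
\[
A_{u,v}=-i\Big(\int_0^1F'\big((1-r)y^u+ry^v\big)\,dr+V_0+v\cdot V\Big).
\]
Lemma \ref{l:lin} applies to $A_{u,v}$ with $\varrho=|y^u|+|y^v|$, and by
Proposition \ref{p:wp} we can take $R$ independent of $u$ and $v$.

\begin{lemma}\label{l:weak}
The map $u\mapsto y^u$ is continuous from $K$, with its weak topology, to $S$.
\end{lemma}

\begin{proof}
Let $u_n\to u$ in $K$. For $\psi\in L^1(0,T;L^2)^m$ put
\[
\Gamma_n\psi(t)=e^{-it\Delta}\int_0^t(u_n-u)(s)\cdot\psi(s)\,ds .
\]
By \eqref{eq:Duh}, the operators $\Gamma_n$ are uniformly bounded with values in
$S$. If $\psi=1_J\psi_0$, with $J$ an interval and $\psi_0\in(L^2)^m$, then
\[
\Gamma_n\psi(t)=\Big(\int_0^t1_J(u_n-u)\,ds\Big)\cdot e^{-it\Delta}\psi_0 .
\]
The first factor tends to $0$ uniformly, so $\Gamma_n\psi\to0$ in $S$. Step
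functions are dense, hence $\Gamma_n\psi\to0$ in $S$ for every $\psi$.

Take $\psi(s)=-ie^{is\Delta}Vy^u(s)$. By \eqref{eq:diff},
$w_n=y^{u_n}-y^u-\Gamma_n\psi$ solves
\[
w_n'=-i\Delta w_n+A_{u,u_n}w_n+A_{u,u_n}\Gamma_n\psi,\qquad w_n(0)=0 .
\]
Lemma \ref{l:lin} and \eqref{eq:Hol} give $\|w_n\|_S\le C\|\Gamma_n\psi\|_S\to0$.
\end{proof}

We now rescale the cost. Let $\Wi$ be the space of continuous paths
$[0,T]\to\R^N$ starting at $0$, with Wiener measure. On $\Wi$ consider the
functionals
\[
a_T=e^{-W(T)}\XX_T,\qquad a_1=e^{-W}\XX_1,\qquad
\Lambda=1+|a_T|_2+\|a_1\|_{L^2(0,T;L^2)} .
\]
As $|e^W|=1$, \eqref{eq:targets} says that $\Lambda$ is square integrable. For
$(w,u)\in\Wi\times K$ set
\begin{align*}
g(w,u)&=|y^u(T)-a_T(w)|_2^2+\gamma_1\int_0^T|y^u-a_1(w)|_2^2\,dt,\\
c(w,u)&=g(w,u)+\gamma_2\int_0^T|u|^2\,dt .
\end{align*}
Then $0\le c\le C\Lambda^2$, and $g(w,\cdot)\in C(K)$ by Lemma \ref{l:weak}. On
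every basis,
\begin{equation}\label{eq:cost}
\Phi^*(v)=\E^*c(\beta^*,v),\qquad v\in\Uad^* .
\end{equation}

\section{Existence of a relaxed solution}\label{s:ex}

Say that a basis has the \emph{representation property} if every real
$\eta\in L^2(\Omega^*,\F_T^*)$ is the sum of a constant and an It\^o integral
$\int_0^T\varphi\cdot d\beta^*$, with $\varphi$ predictable and
$\E^*\int_0^T|\varphi|^2dt<\infty$. Taking coordinates in an orthonormal basis
extends this to $L^2$-valued $\eta$.

\begin{proposition}\label{p:ex}
There are a basis with the representation property and a control $u^*\in\Uad^*$
such that
\[
\Phi^*(u^*)=\min_{v\in\Uad^*}\Phi^*(v)=I .
\]
\end{proposition}

We first check that a larger filtration cannot lower the cost.

\begin{lemma}\label{l:pure}
On any basis, $\Phi^*(v)\ge I$ for all $v\in\Uad^*$.
\end{lemma}

\begin{proof}
By \eqref{eq:cost} and dominated convergence, $\Phi^*$ is continuous on $\Uad^*$
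for the norm of $L^2(\Omega^*\times(0,T))$. Approximate $v$ by elementary
processes, apply $P_U$, and round the values to a finite net of $U$. This reduces
us to the case
\[
v=\sum_{j=0}^{n-1}v^j1_{(t_j,t_{j+1}]},\qquad 0=t_0<\dots<t_n=T,
\]
where $v^j$ is $\F^*_{t_j}$-measurable with values in a finite set $D\subset U$.

Let $E_j$ be the conditional expectation on $\Wi$ given the path up to time $t_j$.
For $b^0,\dots,b^{n-1}\in D$, define integrable functions on $\Wi$ by
\begin{align*}
c_n(\cdot\,;b^0,\dots,b^{n-1})&=c\Big(\cdot\,,\sum_jb^j1_{(t_j,t_{j+1}]}\Big),\\
c_j(\cdot\,;b^0,\dots,b^{j-1})&=\min_{b^j\in D}E_jc_{j+1}(\cdot\,;b^0,\dots,b^j),
\qquad j=n-1,\dots,0 .
\end{align*}
In particular $c_0$ is a constant. The increments of $\beta^*$ after $t_j$ are
independent of $\F^*_{t_j}$, so
\[
\E^*\big[c_{j+1}(\beta^*;v^0,\dots,v^j)\,\big|\,\F^*_{t_j}\big]
=(E_jc_{j+1})(\beta^*;v^0,\dots,v^j)\ge c_j(\beta^*;v^0,\dots,v^{j-1}).
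\]
Taking expectations successively gives $\Phi^*(v)\ge c_0$. On the original basis,
let $u^j$ be the first element of $D$ which minimizes
$(E_jc_{j+1})(\beta;u^0,\dots,u^{j-1},\cdot\,)$. It is $\F_{t_j}$-measurable, and
for the resulting $u\in\Uad$ the above inequalities are equalities. Thus
$c_0=\Phi(u)\ge I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex}]
Let $\Omega^*=\Wi\times K$, with coordinates $(\beta^*,u^*)$, and
\[
\G_t=\sigma\Big(\beta^*(s),\ \int_0^su^*\,dr:\ s\le t\Big).
\]
Then $\G_T$ is the Borel $\sigma$-field, and left differentiation of the primitive
gives a predictable representative of $u^*$. Let $\Rl$ be the set of probability
measures on $\Omega^*$ under which $\beta^*$ is a $(\G_t)$-Wiener process. It
contains the law of the pair (Wiener process, control) for every admissible
control on every basis.

\smallskip
\emph{Step 1: an extreme minimizer.} A probability $Q$ belongs to $\Rl$ if and
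only if
\[
\E_Q\big[\psi\,e^{i\ell\cdot(\beta^*(t)-\beta^*(s))}\big]
=e^{-|\ell|^2(t-s)/2}\,\E_Q\psi
\]
for all $s<t$, all $\ell\in\R^N$ and all bounded continuous $\G_s$-measurable
$\psi$. So $\Rl$ is convex and weakly closed. It is tight, because the first
marginal is fixed and $K$ is compact. By Prohorov's theorem, $\Rl$ is compact.

The map $w\mapsto g(w,\cdot)$ lies in $L^1(\Wi;C(K))$, so it is a limit in that
space of bounded continuous maps $g_n$. For all $Q\in\Rl$ we have
$|\E_Q(g-g_n)|\le\|g-g_n\|_{L^1(\Wi;C(K))}$. Hence $Q\mapsto\E_Qg$ is continuous
on $\Rl$. Since $\int_0^T|u|^2dt$ is bounded and lower semicontinuous on $K$, the
affine function $Q\mapsto\E_Qc$ is lower semicontinuous. Its minimizers form a
nonempty compact face of $\Rl$. By the Krein--Milman theorem, one of them,
$\PP^*$, is an extreme point of $\Rl$.

Let $(\F_t^*)$ be the usual $\PP^*$-augmentation of $(\G_t)$, and $\F^*=\F_T^*$.
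This is a basis, and $u^*\in\Uad^*$. By \eqref{eq:cost} and minimality,
$\Phi^*(u^*)\le\Phi^*(v)$ for all $v\in\Uad^*$, and $\Phi^*(u^*)\le I$. Lemma
\ref{l:pure} gives $\Phi^*(u^*)=I$.

\smallskip
\emph{Step 2: the representation property.} This is the argument of Jacod and Yor
\cite{JY}; see also \cite[Chapter V, \S4]{RY}. Let $H$ be the space of all sums of
a constant and an It\^o integral. It is closed in $L^2(\PP^*)$, and we must show
that it is the whole space.

Suppose that $|\chi|\le1$ and $\E^*[\chi h]=0$ for all $h\in H$. Then
$(1\pm\chi)\PP^*$ are probabilities under which $\beta^*$ is a martingale. By
absolute continuity its quadratic covariation is unchanged, so both belong to
$\Rl$ by L\'evy's theorem. Their midpoint is $\PP^*$, whence $\chi=0$. By the
Hahn--Banach theorem, $H$ is dense in $L^1(\PP^*)$. For $\eta\in H$, the
martingale $\E^*[\eta|\F_t^*]$ is continuous and starts from $\E^*\eta$. By Doob's
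maximal inequality, the same is then true for all $\eta\in L^1(\PP^*)$.

Now let $\eta\in L^2(\PP^*)$ be orthogonal to $H$. Put $M_t=\E^*[\eta|\F_t^*]$ and
$\tau=\inf\{t:|M_t|\ge n\}\wedge T$. Then $|M_\tau|\le n$, $\E^*M_\tau=0$, and
\[
\E^*\Big[M_\tau\int_0^T\varphi\cdot d\beta^*\Big]
=\E^*\Big[\eta\int_0^\tau\varphi\cdot d\beta^*\Big]=0
\]
for all $\varphi$. By the previous paragraph $M_\tau=0$. Letting $n\to\infty$
gives $\eta=0$.
\end{proof}

\section{The directional derivative of $\Phi$}\label{s:der}

In this section we work on a basis with the representation property, and omit the
stars.

\begin{proposition}\label{p:der}
For $u\in\Uad$, equation \eqref{eq:Y} has a unique solution $(Y,Z)$. For every
$v\in\Uad$,
\begin{equation}\label{eq:der}
\lim_{\ve\downarrow0}\frac{\Phi(u+\ve(v-u))-\Phi(u)}\ve
=2\,\E\int_0^T(v-u)\cdot\big(\gamma_2u-\im\ip{VX^u}{Y}\big)\,dt .
\end{equation}
\end{proposition}

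We begin with a fixed path $w\in\Wi$ and a fixed $u\in K$. Write $y=y^u$ and
$A=A_{u,u}$, and set
\[
B\phi=-i\lambda h_1(y)\phi+i\lambda h_2(y)\ol\phi-i(V_0+u\cdot V)\phi .
\]
At each point $(t,\xi)$, direct multiplication gives
\begin{equation}\label{eq:AB}
\re\big((Az)\,\ol\phi\big)+\re\big(z\,\ol{B\phi}\big)=0,\qquad z,\phi\in\mathbb C .
\end{equation}
By Lemma \ref{l:lin} and \eqref{eq:Hol}, the deterministic problem
\begin{equation}\label{eq:p}
p'=-i\Delta p+f,\qquad f=Bp+\gamma_1(y-a_1),\qquad p(T)=a_T-y(T),
\end{equation}
has a unique solution $p\in S$, and
\begin{equation}\label{eq:pb}
\|p\|_S+\|f\|_1\le C\Lambda .
\end{equation}

\begin{lemma}\label{l:tay}
Let $\kappa=\min\{\alpha,2\}>1$. For $v\in K$, $0<\ve\le1$ and
$u_\ve=u+\ve(v-u)$,
\[
\Big|c(w,u_\ve)-c(w,u)-2\ve\int_0^T(v-u)\cdot\big(\gamma_2u-\im\ip{Vy}{p}\big)\,dt\Big|
\le C\ve^\kappa\Lambda(w) .
\]
\end{lemma}

\begin{proof}
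Let $z=y^{u_\ve}-y$. By \eqref{eq:diff} and Lemma \ref{l:lin}, $\|z\|_S\le C\ve$
and
\[
z'=-i\Delta z+Az-i\ve(v-u)\cdot Vy+r,\qquad r=(A_{u,u_\ve}-A)z .
\]
The elementary inequality
$|F'(a+b)-F'(a)|\le C(|a|+|b|)^{\alpha-\kappa}|b|^{\kappa-1}$ gives
\[
|r|\le C(|y|+|z|)^{\alpha-\kappa}|z|^\kappa+C\ve|z| .
\]
H\"older's inequality, as in \eqref{eq:Hol}, then yields $\|r\|_1\le C\ve^\kappa$.
Apply \eqref{eq:prod} to $z$ and $p$. The terms with $A$ and $B$ cancel by
\eqref{eq:AB}, and we obtain
\[
(z(T),y(T)-a_T)+\gamma_1\int_0^T(z,y-a_1)\,dt
=-\ve\int_0^T(v-u)\cdot\im\ip{Vy}{p}\,dt-\int_0^T(r,p)\,dt .
\]
Twice the left side differs from $g(w,u_\ve)-g(w,u)$ by at most $C\ve^2$. The last
integral is bounded by $C\ve^\kappa\Lambda$, by \eqref{eq:pb}. It remains to expand
$\gamma_2\int_0^T|u_\ve|^2dt$.
\end{proof}

Now let $u\in\Uad$ and $w=\beta$. Then $y$, $a_1$, $A$ and $B$ are adapted,
whereas $p$ is in general only $\F_T$-measurable.

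\begin{lemma}\label{l:bsde}
Equation \eqref{eq:Y} has a unique solution, and
$Y(t)=e^{W(t)}\E[p(t)|\F_t]$.
\end{lemma}

\begin{proof}
Substitute $Y=e^W\wh p$ and $Z_k=e^W(\zeta_k+\mu_ke_k\wh p\,)$. We have
$de^W=e^W(dW-\mu\,dt)$, $\ol{\mu_k}=-\mu_k$ and $\sum_k(\mu_ke_k)^2=-2\mu$. So
It\^o's formula shows that \eqref{eq:Y} is equivalent to
\begin{equation}\label{eq:phat}
d(e^{it\Delta}\wh p\,)=e^{it\Delta}\big(B\wh p+\gamma_1(y-a_1)\big)\,dt
+\sum_ke^{it\Delta}\zeta_k\,d\beta_k,\qquad \wh p(T)=p(T).
\end{equation}
This is an equation in $L^2$, and the substitution preserves the class in which
solutions are sought.

\smallskip
\emph{Existence.} Let $\wh f$ be a progressive version of $\E[f(t)|\F_t]$. For
$0\le\eta\in L^2(\Omega)$, Doob's inequality and \eqref{eq:pb} give
\[
\E\big[\eta\|\wh f\|_1\big]\le\E\int_0^T\E[\eta|\F_t]\,|f(t)|_2\,dt
\le C\|\eta\|_{L^2(\Omega)}\|\Lambda\|_{L^2(\Omega)} .
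\]
Hence $\|\wh f\|_1\in L^2(\Omega)$. By the representation property there are
$\zeta_k\in L^2_{ad}$ with
\[
M(t):=\E\Big[e^{iT\Delta}p(T)-\int_0^Te^{is\Delta}\wh f\,ds\,\Big|\,\F_t\Big]
=M(0)+\sum_k\int_0^te^{is\Delta}\zeta_k\,d\beta_k .
\]
Define $\wh p$ by $e^{it\Delta}\wh p(t)=M(t)+\int_0^te^{is\Delta}\wh f\,ds$. It is
continuous and adapted, and $\E\sup_t|\wh p(t)|_2^2<\infty$. The tower property
and \eqref{eq:p} give
\[
e^{it\Delta}\wh p(t)
=\E\Big[e^{iT\Delta}p(T)-\int_t^Te^{is\Delta}f\,ds\,\Big|\,\F_t\Big]
=e^{it\Delta}\,\E[p(t)|\F_t].
\]
For a.e.\ $t$, $p(t)$ is an integrable random element of $L^2\cap L^{2\alpha}$,
and $B(t)$ is an $\F_t$-measurable bounded operator from this space to $L^2$.
Moreover, by Jensen's inequality, \eqref{eq:Hol} and \eqref{eq:pb},
\[
\E\big\||y|^{\alpha-1}\wh p\,\big\|_1
\le\E\int_0^T|y|_{2\alpha}^{\alpha-1}|p|_{2\alpha}\,dt<\infty .
\]
We may therefore take $B(t)$ out of the conditional expectation, which gives
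$\wh f=B\wh p+\gamma_1(y-a_1)$. Thus $(\wh p,\zeta)$ solves \eqref{eq:phat}.

\smallskip
\emph{Uniqueness.} Let $(\pi,\zeta)$ be the difference of two solutions of
\eqref{eq:phat}, and fix $s\in[0,T]$. Solve $z'=-i\Delta z+Az$ with
$z(s)=\pi(s)/(1+|\pi(s)|_2)$. By Lemma \ref{l:lin}, $z$ is adapted on $[s,T]$ and
$\|z\|_S\le C$. It\^o's product rule for $e^{it\Delta}z$ and $e^{it\Delta}\pi$,
together with \eqref{eq:AB}, gives $d(z,\pi)=\sum_k(z,\zeta_k)\,d\beta_k$ on
$[s,T]$. The right side is the differential of a square integrable martingale, and
$\pi(T)=0$. So $\E(z(s),\pi(s))=0$, that is, $\pi(s)=0$. Hence $\pi=0$, and then
$\zeta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:der}]
The first assertion is Lemma \ref{l:bsde}. Take expectations in Lemma \ref{l:tay},
divide by $\ve$, and let $\ve\downarrow0$. Since $u$, $v$ and $y$ are adapted, we
may replace $p(t)$ in the limit by $\wh p(t)=\E[p(t)|\F_t]$. Finally,
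$\ip{Vy}{\wh p}=\ip{VX^u}{Y}$ because $|e^W|=1$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Take the basis and the control $u^*$ of Proposition \ref{p:ex}, and let $X^*$ be
the corresponding state. They form a relaxed solution satisfying \eqref{eq:value}.
Proposition \ref{p:der} provides the unique solution $(Y^*,Z^*)$.

Let $\gamma_2>0$ and put
\[
\rho(t)=\frac1{\gamma_2}\im\ip{VX^*(t)}{Y^*(t)},\qquad v(t)=P_U(\rho(t)).
\]
The process $v$ is continuous and belongs to $\Uad^*$. The projection inequality
$(u^*-v)\cdot(\rho-v)\le0$ can be written as
$(v-u^*)\cdot(u^*-\rho)\le-|v-u^*|^2$. Since $u^*$ minimizes $\Phi^*$ on the
convex set $\Uad^*$, formula \eqref{eq:der} gives
\[
0\le\E^*\int_0^T(v-u^*)\cdot(u^*-\rho)\,dt\le-\E^*\int_0^T|v-u^*|^2\,dt .
\]
Thus $u^*=v$ almost everywhere. We take $v$ as the representative of $u^*$, which
changes neither the cost nor $X^*,Y^*,Z^*$. Then \eqref{eq:mp} holds for all $t$,
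almost surely. \qed

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:wp}]
Of Section \ref{s:det} we use only \eqref{eq:Duh}--\eqref{eq:Hol}, Lemma
\ref{l:lin} and the identity \eqref{eq:diff}.

Let $G(y)=-iF(y)-i(V_0+u\cdot V)y$ and $R=2C_0|x|_2$. On the ball of radius $R$ in
$S(J)$, \eqref{eq:Hol} gives
\[
\|G(y_1)-G(y_2)\|_{1,J}\le C\big(|J|+|J|^\theta R^{\alpha-1}\big)\|y_1-y_2\|_{S(J)} .
\]
So there is $\delta>0$, independent of $u$, with the following property. If
$|J|\le\delta$ and the initial datum has norm $|x|_2$, then the Duhamel map sends
this ball into itself and has Lipschitz constant at most $\frac12$. Since
$(G(y),y)=0$, \eqref{eq:prod} shows that the fixed point has constant $L^2$ norm.
We can thus repeat the construction with the same $\delta$, and we obtain $y^u$
and the uniform bound. The difference of two solutions in $S$ satisfies
\eqref{eq:diff} with $v=u$, and vanishes by Lemma \ref{l:lin}.

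For $u\in\Uad$ the Picard iterates are adapted, and hence so is $y^u$. The process
$e^W$ is a scalar of modulus one, and $de^{\pm W}=e^{\pm W}(\pm dW-\mu\,dt)$. By
It\^o's formula, $X$ solves \eqref{eq:X} if and only if $e^{-W}X$ solves
\eqref{eq:y}.

Finally let $x\in H^1$, $y=y^u$ and $h\in\R^d$. The difference
$y(\cdot\,,\cdot+h)-y$ solves an equation of the type in Lemma \ref{l:lin}, with
$\varrho=|y|+|y(\cdot\,,\cdot+h)|$. Its initial datum and forcing term are
$O(|h|)$, because $x\in H^1$ and the potentials are Lipschitz. Its norm in $S$ is
therefore $O(|h|)$, so $\nabla y\in L^\infty(0,T;L^2)\cap L^q(0,T;L^{2\alpha})$.
By the chain rule and H\"older's inequality, $G(y)\in L^1(0,T;H^1)$. Duhamel's
formula now gives $y\in C([0,T];H^1)$.
\end{proof}

\end{document}
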